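\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Hitting Pumpkins Faster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
A \emph{$c$-pumpkin} is a pair of vertices joined by $c$ parallel edges. Joret, Paul, Sau, Saurabh, and Thomass\'e showed that, for fixed $c$, one can decide in time $2^{\Oh(k)}n^{\Oh(1)}$ whether $k$ vertex deletions destroy all $c$-pumpkin minors of a graph. In their algorithm and in later ones, the base of the exponential is an unspecified function of $c$. We give a deterministic algorithm that takes $c$ as part of the input and runs in time $(1000\,c^{\log_2 3})^k\cdot 2^{\Oh(c)}\cdot(n+m)$. We also show that, for fixed $c$ and $\eps>0$, an instance can be shrunk to $\Oh(k)$ vertices and edges in polynomial time with success probability $2^{-\eps k}$. Together with a recent subexponential algorithm for counting solutions of constraint satisfaction problems, this yields randomized algorithms running in time $2^{\eps k}n^{\Oh(1)}$. They are exact for $c\le 2$, which covers \textsc{Feedback Vertex Set}, and have additive error at most $\eps k$ for every $c$.

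\vspace{0.25cm}
\textbf{Keywords:} graph minors; parameterized complexity; branching; sparsification; subexponential algorithm; approximation scheme.
\end{abstract}

\maketitle

\section{Introduction}

Two disjoint connected vertex sets of a graph $G$ that are joined by at least $c$ edges form a \emph{$c$-pumpkin-model}. A graph without one is \emph{$c$-pumpkin-free}. A set $S$ is a \emph{$c$-hitting set} of $G$ if $G\setminus S$ is $c$-pumpkin-free, and $\tau_c(G)$ is the smallest size of such a set. This article is about how fast $\tau_c(G)$ can be computed, exactly or almost exactly, when it is small. Throughout, $n$ and $m$ are the numbers of vertices and edges of the input graph.

\subsection*{FPT algorithms}
We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{.85\textwidth}
$p$-$c$-\textsc{Pumpkin-Hitting} ($p$-$c$-\textsc{Hit})

\begin{tabular}{rl}
\textit{Instance:} & A graph $G$ and an integer $k\ge 0$.\\
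\textit{Parameter:} & $k$.\\
\textit{Task:} & Find a $c$-hitting set of size at most $k$,\\
& or report that there is none.
\end{tabular}
\end{minipage}}
\end{center}

The cases $c=1,2,3$ are \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, and \textsc{Diamond Hitting Set}. Joret, Paul, Sau, Saurabh, and Thomass\'e~\cite{JPSST} solved the problem in time $2^{\Oh(k)}n^3$ for each fixed $c$. Single-exponential algorithms were later found for hitting any finite family of minors that includes a planar graph, by Fomin \emph{et al.}~\cite{FLMS} for connected minors and by Kim \emph{et al.}~\cite{KLP} in general. For pumpkins, the algorithms of~\cite{FLMS} take randomized time $2^{\Oh(k)}n$ and deterministic time $2^{\Oh(k)}n\log^2 n$. All of these rely on protrusion techniques, and none gives an explicit bound on the base of the exponential in terms of $c$. The concluding section of~\cite{JPSST} asks for better constants and for a way around protrusions.

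In Section~\ref{sec:fpt} we solve $p$-$c$-\textsc{Hit} deterministically, with $c$ part of the input, in time
\[
(1000\,c^{\log_2 3})^k\cdot 2^{\Oh(c)}\cdot (n+m)
\]
(Theorem~\ref{thm:fpt}). To our knowledge, no base polynomial in $c$ was known before. The algorithm consists of one reduction rule and one branching rule. For $c\le 3$, specialized algorithms have smaller bases.

\subsection*{Subexponential and approximation algorithms}
Single-exponential dependence on $k$ was regarded in~\cite{JPSST} as optimal, on the basis of the Exponential Time Hypothesis. Recent preprints refute that hypothesis and its counting version; see~\cite{Ring} and Theorem~\ref{thm:csp} below. This does not by itself speed up $p$-$c$-\textsc{Hit}. The graph can be much larger than $k$, and being $c$-pumpkin-free is not a conjunction of constraints of bounded arity when $c\ge2$.

In Section~\ref{sec:subexp} we remove the first obstacle for every $c$. For fixed $c$ and $\eps>0$, a polynomial-time algorithm shrinks an instance to $\Oh(k)$ vertices and edges, and succeeds with probability at least $2^{-\eps k}$ (Theorem~\ref{thm:sparse}). This is an analogue, for the parameter $k$, of the Sparsification Lemma of Impagliazzo, Paturi, and Zane~\cite{IPZ}.

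We deduce randomized algorithms with running time $2^{\eps k}n^{\Oh(1)}$ that find a $c$-hitting set of size at most $\tau_c(G)+\eps k$ for every fixed $c$, and a minimum one for $c\le2$ (Theorem~\ref{thm:subexp}). For comparison, Li and Nederlof~\cite{LN} solve the case $c=2$ in randomized time $2.7^kn^{\Oh(1)}$, and the polynomial-time approximation ratio of Gupta \emph{et al.}~\cite{GLLMW} is $\Oh(\log c)$. We do not obtain an exact subexponential algorithm for $c\ge3$. Theorem~\ref{thm:subexp} is the only result here that depends on~\cite{Ring}.

\section{Preliminaries}

\subsection*{Graphs}
Graphs may have parallel edges but have no loops. A vertex set is \emph{connected} if it induces a connected subgraph. The \emph{neighbors} of a vertex set $P$ are the vertices outside $P$ that are adjacent to $P$, and $N(P)$ is the set of these. We write $\deg^*(v)$ for $|N(\{v\})|$. We set
\[
\alpha:=\log_3 2\qquad\text{and}\qquad \beta:=1/\alpha=\log_2 3 .
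\]

\subsection*{Minors and models}
The class of $c$-pumpkin-free graphs is closed under minors, and a graph belongs to it if and only if all its blocks do. We use two known algorithms.

\begin{theorem}[Duarte \emph{et al.}~\cite{Duarte}]\label{thm:test}
Whether a graph is $c$-pumpkin-free can be decided deterministically in time $2^{\Oh(c)}(n+m)^{\Oh(1)}$.
\end{theorem}

This is stated in~\cite{Duarte} as a test for a bond of size at least $c$ in a connected simple graph, which is an equivalent question. For $c\ge2$, parallel edges can be removed by subdividing them.

\begin{theorem}[\cite{GLLMW,KLT}]\label{thm:approx}
For each fixed $c$ there are a constant $\kappa$ and a polynomial-time algorithm that finds a $c$-hitting set of size at most $\kappa\,\tau_c(G)$.
\end{theorem}

\subsection*{Tree-width}
We assume familiarity with tree decompositions. For bounded width, an optimal one can be computed in polynomial time~\cite{Bod}.

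\begin{theorem}[Bodlaender \emph{et al.}~\cite{BLTT}]\label{thm:tw}
A $c$-pumpkin-free graph has tree-width at most $2c-1$. Consequently, it has at most $2c^2n$ edges.
\end{theorem}

The next fact is standard. It is obtained by rooting the tree and adding all lowest common ancestors of pairs of nodes in $M$.

\begin{lemma}\label{lem:lca}
Every set $M$ of nodes of a tree $\mathcal T$ is contained in a set $M'$ of size at most $2|M|$ such that each component of $\mathcal T\setminus M'$ has at most two neighbors, and at most $|M'|$ components have exactly two.
\end{lemma}

\subsection*{Constraint satisfaction}
A \emph{CSP} consists of variables with finite domains and of constraints. A constraint of \emph{arity} $r$ lists the permitted values of $r$ of the variables.

\begin{theorem}[\cite{Ring}]\label{thm:csp}
Fix integers $r\ge1$ and $d\ge2$, and $\delta>0$. The satisfying assignments of a CSP with $\nu$ variables, domains of size at most $d$, and constraints of arity at most $r$ can be counted in time $\Oh(2^{\delta\nu})$.
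\end{theorem}

\section{An FPT algorithm with a polynomial base}\label{sec:fpt}

In this section all hidden constants are independent of $c$.

\subsection*{Overview of the algorithm}
We simplify the graph with the reduction rules of~\cite{JPSST}. We then show that every $c$-hitting set accounts for an $\Omega(c^{-\beta})$ fraction of the total degree, and we branch on vertices of large degree. This scheme goes back to Becker, Bar-Yehuda, and Geiger~\cite{BBG} for $c=2$. It was extended and derandomized in~\cite{FLMS}, and a weighted form for pumpkins appears in~\cite{KLT}. Our task is to make the fraction polynomial in $1/c$ (Lemma~\ref{lem:anchored}) and to apply the rules in linear time (Lemma~\ref{lem:reduce}).

\subsection*{Large cuts in networks}
We first need a rooted lower bound on the size of a cut with connected sides. The exponent $\alpha$ and the inequality
\begin{equation}\label{eq:three}
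x^\alpha+y^\alpha\ge(x+y+z)^\alpha\qquad\text{whenever } x,y\ge z\ge0
\end{equation}
come from the work of Chen and Yu~\cite{CY} on long cycles in planar graphs; see~\cite{DDW,Flynn} for the dual question on bonds. To check~\eqref{eq:three}, assume $x\ge y$. Concavity gives $(x+2y)^\alpha-x^\alpha\le(3y)^\alpha-y^\alpha=y^\alpha$.

A \emph{network} is a graph $F$ with at least one edge and two distinct \emph{roots} $a,b$, whose other vertices are called \emph{inner}, such that
\begin{itemize}
\item[(i)] every nonempty set of inner vertices has at least two neighbors, and if it has exactly two, then one of them is a root; and
\item[(ii)] no two inner vertices are joined by parallel edges.
\end{itemize}
By (i), each component of $F\setminus\{a,b\}$ is adjacent to both roots, so $F$ is connected. Let $\mu(F)\ge1$ be the number of edges minus the number of inner vertices. Let $f(F)$ be the largest number of edges between $A$ and $B$, over all partitions of $V(F)$ into connected sets $A\ni a$ and $B\ni b$.

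Let $r$ be a root, let $y$ be an inner vertex, and let $P$ be a possibly empty set of other inner vertices with $N(P)\subseteq\{r,y\}$. If $L:=F[P\cup\{r,y\}]$ has an edge, we call it an \emph{$r$-lobe at $y$}. It is a network with roots $r$ and $y$. Let $\lambda_r(F)$ be the maximum of $\mu(L)-1$ over all $r$-lobes $L$, or $0$ if there are none, and let
\[
\lambda(F):=\min\{\lambda_a(F),\lambda_b(F)\}.
\]
If $L$ is a lobe at $y$, then by (i) and (ii) every $y$-lobe of $L$ is a single edge. Hence $\lambda(L)=0$.

\begin{lemma}\label{lem:network}
Every network $F$ satisfies $f(F)\ge\max\{\mu(F)-\lambda(F),\,\lambda(F)\}^\alpha$.
\end{lemma}

\begin{proof}
We use induction on the number of inner vertices. If there are none, then $f(F)=\mu(F)$ and $\lambda(F)=0$. Otherwise $F$ has a lobe. Choose a lobe $L$ with $\mu(L)$ maximum. By symmetry, $L=F[P\cup\{a,y\}]$ is an $a$-lobe at $y$. Thus $\lambda_a(F)=\mu(L)-1$ and $\lambda(F)=\lambda_b(F)$.

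We join $b$ to $y$ in the manner of Tutte's non-separating paths~\cite{Tutte63}. Consider the sets $D$ that contain $b$ and $y$, avoid $P\cup\{a\}$, and are connected with a connected complement. Such a set exists. Indeed, take a $b$--$y$ path $Q$ in $F\setminus\{a\}$. It avoids $P$, and each component of $F[P]$ is adjacent to $a$. So we may take the complement of the component of $F\setminus V(Q)$ that contains $a$. Now let $D$ be an inclusion-minimal such set.

Let $b=q_0,q_1,\dots,q_t=y$ be, in order, the vertices that lie on every $b$--$y$ path of $F[D]$. No other vertex $v\in D$ has a neighbor outside $D$, since otherwise the component of $F[D]\setminus\{v\}$ containing $b$ and $y$ would be a smaller choice. Moreover, if $j\ge i+2$, then no edge and no component of $F[D]\setminus\{q_0,\dots,q_t\}$ joins $q_i$ to $q_j$, since it would bypass $q_{i+1}$. By (i), every such component therefore has neighborhood $\{b,q_1\}$. Using (ii), we see that $F[D]$ is the union of a $b$-lobe $L'$ at $q_1$ and the path $q_1\cdots q_t$.

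Contract $D$ into the root $b$, drop the loops, and call the result $F'$. A set of inner vertices of $F'$ that is not adjacent to $b$ has the same neighbors as in $F$. One that is adjacent to $b$ has a second neighbor, because $V(F)\setminus D$ is connected and contains $a$. Hence $F'$ is a network. We have $f(F)\ge f(F')$ and
\begin{equation}\label{eq:loss}
\mu(F')=\mu(F)-(\mu(L')-1)\ge\mu(F)-\lambda(F).
\end{equation}

The network $F'$ is the union of $L$, in which $y$ has become $b$, and of networks $F_1,\dots,F_p$. Each $F_j$ is a single edge $ab$, or a component of $F'\setminus\{a,b\}$ with its incident edges. These networks share only the roots, so
\[
\mu(F')=\mu(L)+\sum_j\mu(F_j)\qquad\text{and}\qquad f(F')\ge f(L)+\sum_j f(F_j).
\]
Every $a$-lobe of $F_j$ is an $a$-lobe of $F$, and thus $\lambda(F_j)\le\mu(L)$. Put $x_j:=\max\{\mu(F_j)-\lambda(F_j),\lambda(F_j)\}$. By induction, $f(L)\ge\mu(L)^\alpha$ and $f(F_j)\ge x_j^\alpha$. For every $x\ge\mu(L)$, inequality~\eqref{eq:three} gives
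\[
x^\alpha+x_j^\alpha\ge(x+x_j+\lambda(F_j))^\alpha\ge(x+\mu(F_j))^\alpha .
\]
Applying this for $j=1,\dots,p$ in turn yields $f(F)\ge\mu(F')^\alpha$. The lemma follows from~\eqref{eq:loss} and from $\mu(F')\ge\mu(L)>\lambda(F)$.
\end{proof}

\subsection*{Anchored graphs}
A simple graph $J$ is \emph{anchored at} $T\subseteq V(J)$ if every nonempty subset of $V(J)\setminus T$ has at least three neighbors.

\begin{lemma}\label{lem:few}
If $J$ is $c$-pumpkin-free and anchored at $T$, then $|E(J)|\le3(c|T|)^\beta$.
\end{lemma}

\begin{proof}
Every component of $J$ meets $T$, and $\beta\ge1$, so we may assume that $J$ is connected and $T\ne\emptyset$. Add a root $a$ adjacent to all of $T$, and pick a root $b\in T$. In the resulting graph $F$, every nonempty set of inner vertices has a neighbor in $J$. It also has the neighbor $a$ if it meets $T$, and has at least three neighbors otherwise. So $F$ is a network in which every $b$-lobe is a single edge, and $\lambda(F)=0$. Vertices of $J$ outside $T$ have degree at least $3$, so
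\[
\mu(F)=|E(J)|-(|V(J)|-|T|)+1\ge|E(J)|/3 .
\]
Let $(A,B)$ attain $f(F)$. Each component of $F[A]\setminus\{a\}$ meets $T$ and sends fewer than $c$ edges to $B$. The root $a$ sends $|T\cap B|$ edges to $B$. Hence $f(F)\le c|T|$, and Lemma~\ref{lem:network} gives the bound.
\end{proof}

The dependence on $|T|$ can be made linear.

\begin{lemma}\label{lem:anchored}
If $J$ is $c$-pumpkin-free and anchored at $T$, then $|E(J)|\le90c^\beta|T|$.
\end{lemma}

\begin{proof}
We may assume $T\neq\emptyset$. Take a tree decomposition of $J$ in which adjacent bags share at most two vertices, and each bag has at most three vertices or induces a subgraph of a $3$-connected simple minor of $J$. This classical decomposition is built recursively. If $J$ has at least four vertices and is not $3$-connected, split it along a separation of minimum order, joining the two shared vertices on each side when the order is two. Both sides are minors of $J$, and their decompositions can be linked at bags containing the shared vertices.

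A $3$-connected simple graph is anchored at any three of its vertices. By Lemma~\ref{lem:few}, each bag therefore induces at most $3(3c)^\beta\le18c^\beta$ edges.

For each vertex of $T$ choose a node whose bag contains it, and extend these nodes to a set $M'$ of size at most $2|T|$ by Lemma~\ref{lem:lca}. Let $Q$ be a component of the tree minus $M'$. Let $V_Q$ be the union of its bags, and let $T_Q$ consist of the vertices of $V_Q$ that also occur in a bag outside $Q$. The vertices of $V_Q\setminus T_Q$ are not in $T$ and have all their neighbors in $V_Q$. So $J[V_Q]$ is anchored at $T_Q$.

If $Q$ has one neighbor, then $|T_Q|\le2$. This forces $V_Q=T_Q$, which lies in a bag of $M'$. If $Q$ has two neighbors, then $|T_Q|\le4$, and $J[V_Q]$ has at most $3(4c)^\beta=27c^\beta$ edges. In total, $|E(J)|\le|M'|(18+27)c^\beta$.
\end{proof}

\subsection*{Pre-processing step}
For $P\subseteq V(G)$, let $\Gamma(P)$ be the subgraph with vertex set $P\cup N(P)$ whose edges are those with an end in $P$. A nonempty connected set $P$ is \emph{removable} if $|N(P)|\le2$ and $\Gamma(P)$ is $c$-pumpkin-free. A graph is \emph{reduced} if it has no removable set.

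\begin{itemize}
\item[{\bf R}] Delete a removable set $P$. If $N(P)$ consists of two vertices $u,v$, then also add $c-j$ edges between them, where $j$ is the least number of $uv$-edges whose addition to $\Gamma(P)$ creates a $c$-pumpkin-model.
\end{itemize}

For $|N(P)|=2$ this is rule {\bf Z2} of~\cite{JPSST}. For $|N(P)|\le1$ it is a repeated use of their rule {\bf Z1}. Its validity is proved there.

\begin{lemma}[{\cite[Section 4.1]{JPSST}}]\label{lem:valid}
If $G'$ arises from $G$ by rule {\bf R}, then $\tau_c(G')=\tau_c(G)$, and every $c$-hitting set of $G'$ is a $c$-hitting set of $G$.
\end{lemma}

Since $|E(\Gamma(P))|+j\ge c$, the rule never increases the number of edges. We will use the following observation:
\begin{itemize}
\item[$(*)$] Suppose that $G$ is reduced, that $G[C]$ is $c$-pumpkin-free, and that $T$ is the set of vertices of $C$ with a neighbor outside $C$. Then the simple graph underlying $G[C]$ is anchored at $T$.
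\end{itemize}
Indeed, if a nonempty set $P\subseteq C\setminus T$ had at most two neighbors, then every component of $G[P]$ would be removable.

\begin{lemma}\label{lem:reduce}
Rule {\bf R} can be applied exhaustively in time $2^{\Oh(c)}(n+m)$.
\end{lemma}

\begin{proof}
Let $P$ be an inclusion-minimal removable set and let $v\in P$. By minimality, the simple graph underlying $\Gamma(P)$ is anchored at $N(P)\cup\{v\}$. It is connected, and has at most $18c^\beta$ edges by Lemma~\ref{lem:few}. So it suffices to look for removable sets of size at most $s:=\lfloor19c^\beta\rfloor$, which we call \emph{small}. A vertex in a small removable set is incident with at most $c(s+1)$ edges.

To find a small removable set containing a given vertex $v$, start from $P=\{v\}$. As long as some neighbor of $P$ is undecided, branch on adding it to $P$ or declaring it a boundary vertex. Abandon a branch when $|P|>s$, when there are three boundary vertices, or when a vertex of $P$ is incident with more than $c(s+1)$ edges. There are $\Oh(s^3)$ branches, and each inspects a graph of size $c^{\Oh(1)}$. By Theorem~\ref{thm:test}, the search and one application of {\bf R} take time $2^{\Oh(c)}$.

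Keep a list of vertices, initially $V(G)$. Repeatedly remove a vertex from the list and, if it is still in the graph, run the search from it. If a set $P$ is found, apply {\bf R} and put $N(P)$ on the list. A small removable set of the new graph either meets $N(P)$ or was already removable. Hence every small removable set always contains a listed vertex, and the graph is reduced once the list is empty. At most $3n$ vertices are ever listed.
\end{proof}

\subsection*{Final algorithm}
Let $\rho:=\lceil182c^\beta\rceil$.

\begin{lemma}\label{lem:prefix}
Let $G$ be a nonempty reduced graph whose vertices $v_1,\dots,v_n$ are sorted by non-increasing $\deg^*$. For every $c$-hitting set $S$ there is an integer $i\ge1$ such that $S$ contains at least $i$ of the first $\rho i$ vertices.
\end{lemma}

\begin{proof}
Put $d_j:=\deg^*(v_j)$, $d_{n+1}:=0$, and $d(S):=\sum_{v\in S}\deg^*(v)$. Isolated vertices are removable, so $d_n\ge1$. At most $d(S)$ vertices of $G\setminus S$ have a neighbor in $S$. By $(*)$ and Lemma~\ref{lem:anchored}, the simple graph underlying $G\setminus S$ has at most $90c^\beta d(S)$ edges. Therefore $\sum_jd_j\le2(90c^\beta+1)\,d(S)\le\rho\,d(S)$. With $s_j:=|S\cap\{v_1,\dots,v_j\}|$, this reads
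\[
\sum_{j=1}^n(d_j-d_{j+1})(\rho s_j-j)\ge0 .
\]
All coefficients $d_j-d_{j+1}$ are nonnegative, and the last is positive. So $\rho s_j\ge j$ for some $j$, and we take $i:=\lceil j/\rho\rceil$.
\end{proof}

\begin{theorem}\label{thm:fpt}
There is a deterministic algorithm that, given $G$, $c$, and $k$, solves $p$-$c$-\textsc{Hit} in time $(1000\,c^{\log_23})^k\cdot2^{\Oh(c)}\cdot(n+m)$.
\end{theorem}

\begin{proof}
Reduce $G$, and return $\emptyset$ if no vertex remains. Otherwise sort the vertices as in Lemma~\ref{lem:prefix}. For each $i\in\{1,\dots,k\}$ and each set $U$ of $i$ vertices among the first $\rho i$, recurse on $(G\setminus U,k-i)$. If some call returns a set $S'$, return $S'\cup U$. If none does, report that there is no solution. Correctness follows from Lemmas~\ref{lem:valid} and~\ref{lem:prefix}.

With bucket sort, each call takes time $2^{\Oh(c)}(n+m)$. Let $R(k)$ be the largest possible number of calls. Since $\binom{\rho i}{i}\le(e\rho)^i$, induction gives
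\[
R(k)\le1+\sum_{i=1}^k(e\rho)^i(2e\rho)^{k-i}=1+(2e\rho)^k-(e\rho)^k\le(2e\rho)^k .
\]
Finally, $2e\rho\le366e\,c^\beta<1000c^\beta$.
\end{proof}

\section{Subexponential algorithms for hitting pumpkins}\label{sec:subexp}

From now on $c$ and $\eps>0$ are fixed, and hidden constants may depend on both. Section~\ref{sec:pieces} collects three lemmas. Section~\ref{sec:sparse} uses them to shrink an instance to linear size, and Section~\ref{sec:conseq} turns the shrunken instance into a CSP.

\subsection{Pieces and twins}\label{sec:pieces}

The first lemma is a form of the bag-marking procedure used in~\cite{FLMS,KLP}.

\begin{lemma}\label{lem:mark}
Let $H$ be $c$-pumpkin-free. Let $\mathcal H$ be a family of nonempty connected sets of $H$ that is closed under connected supersets and has a polynomial-time membership test. In polynomial time one can find, for some $p\ge0$, pairwise disjoint sets $R_1,\dots,R_p\in\mathcal H$ and a set $Z$ of at most $4cp$ vertices, such that each component of $H\setminus Z$ lies outside $\mathcal H$ and has at most $4c$ neighbors.
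\end{lemma}

\begin{proof}
Take a rooted tree decomposition with bags of size at most $2c$. As long as the undiscarded vertices contain a member of $\mathcal H$, choose a lowest node $x$ such that the undiscarded vertices in the bags at or below $x$ contain one. Record that member, mark $x$, and discard these vertices.

Every $R\in\mathcal H$ meets a marked bag. To see this, let $x$ be the node chosen when a vertex of $R$ is first discarded. If $R$ avoided the bag of $x$, it would lie in the bags at or below a single child of $x$, contrary to the choice of $x$.

Extend the $p$ marked nodes to a set $M'$ by Lemma~\ref{lem:lca}, and let $Z$ be the union of the bags of $M'$. A component of $H\setminus Z$ occurs in only one component of the tree minus $M'$, so its neighbors lie in at most two bags.
\end{proof}

Let $Y\subseteq V(G)$. A \emph{piece} over $Y$ is either a nonempty connected subset of $V(G)\setminus Y$ or an edge of $G[Y]$. In the first case its \emph{interior} is the set itself, and its \emph{attachments} are its neighbors in $Y$. In the second case its interior is empty, and its attachments are its ends. A piece is \emph{bad} for a set $S$ if its interior meets $S$ or if it has two attachments outside $S$.

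\begin{lemma}\label{lem:bad}
Let $S$ be a $c$-hitting set. In any family of distinct pieces over $Y$ with disjoint interiors, at most $|S|+2c^2|Y|$ pieces are bad for $S$.
\end{lemma}

\begin{proof}
At most $|S|$ interiors meet $S$. Every other bad piece provides a path in $G\setminus S$ between two vertices of $Y\setminus S$. These paths yield distinct edges of a minor of $G\setminus S$ with vertex set $Y\setminus S$. Now apply Theorem~\ref{thm:tw}.
\end{proof}

The \emph{bridges} of $Y$ are the components of $G\setminus Y$ and the edges of $G[Y]$. We regard a bridge as a subgraph that includes its attachments and the edges leading to them. Two bridges are \emph{twins} if they have the same attachments and are isomorphic by a map that fixes each attachment.

\begin{lemma}\label{lem:twins}
Let $Y$ be a $c$-hitting set of $G$ that has more than $|A|+c$ pairwise twin bridges with attachment set $A$. Obtain $G'$ by deleting the edges and the interior of one of them. Then $\tau_c(G')=\tau_c(G)$, and a $c$-hitting set of $G'$ can be turned in polynomial time into a $c$-hitting set of $G$ that is no larger.
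\end{lemma}

\begin{proof}
Clearly $\tau_c(G')\le\tau_c(G)$. Let $S'$ be a $c$-hitting set of $G'$. If $S'$ has at least $|A|$ vertices in the interiors of the remaining twins, replace these vertices by $A$. The interiors of all the twins then become $c$-pumpkin-free components, so we get a $c$-hitting set of $G$.

Otherwise at least $c$ remaining twins have interiors that avoid $S'$. Then $|A\setminus S'|\le1$, as two vertices of $A\setminus S'$ would be joined by $c$ internally disjoint paths. So, in $G\setminus S'$, the deleted bridge meets the rest of the graph in at most one vertex. It is also isomorphic there to a subgraph of $G'\setminus S'$. Hence all blocks of $G\setminus S'$ are $c$-pumpkin-free.
\end{proof}

\subsection{Sparsification}\label{sec:sparse}

The idea is that a graph that is still large offers a random deletion that is almost always correct, or a random choice between deleting one vertex and deleting many.

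\begin{theorem}\label{thm:sparse}
Fix $c\ge1$ and $\eps>0$. There is a randomized polynomial-time algorithm that, given $G$ and $k\ge1$, either gives up or outputs an integer $w\ge0$ and a graph $G^*$ with $\Oh(k)$ vertices and edges, with the following properties.
\begin{itemize}
\item[(a)] Any $c$-hitting set $S^*$ of $G^*$ can be turned in polynomial time into a $c$-hitting set of $G$ of size at most $|S^*|+w$.
\item[(b)] If $\tau_c(G)\le k$, then with probability at least $2^{-\eps k}$ there is an output and it satisfies $\tau_c(G^*)+w=\tau_c(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a rational $\eta\in(0,1/2)$ with $\theta:=1-2\eta\ge2^{-\eps}$. Choose an integer $D$ with $\theta^{D-1}\le\eta$, and let $t:=\lceil c/\eta\rceil$. The algorithm modifies $G$ as follows, keeping $k$ unchanged.

\begin{enumerate}
\item Reduce $G$. Compute a $c$-hitting set $X$ by Theor~\ref{thm:approx}, and give up if $|X|>\kappa k$.

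\item Apply Lemma~\ref{lem:mark} to $G\setminus X$ and the family of its connected sets that send at least $t$ edges to $X$. Suppose that $p\ge(k+2c^2|X|)/\eta$. Then pick one of $R_1,\dots,R_p$ uniformly, pick one of its edges to $X$ uniformly, delete the end of this edge in $X$, and return to step~1.

\item Otherwise let $Y:=X\cup Z$. As $G$ is reduced, every bridge of $Y$ has an attachment. For each attachment set that occurs, select one bridge with that set and assign it to one of its attachments. Split the bridges assigned to each $v\in Y$ into \emph{bundles} of $2^D$ bridges with \emph{center} $v$, leaving fewer than $2^D$ over. The attachment sets in a bundle are distinct and contain $v$, so together they contain at least $D$ other vertices. Fix $D$ of these as the \emph{leaves} of the bundle.

Suppose that there are at least $(k+2c^2|Y|)/\eta$ bundles. Then pick one uniformly, delete its center with probability $1-\eta$ and all its leaves with probability $\eta$, and return to step~1.

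\item Otherwise apply Lemma~\ref{lem:twins} to $Y$ for as long as possible. Output the resulting graph $G^*$ and the total number $w$ of vertices deleted in steps 2 and~3.
\end{enumerate}

Every return to step~1 follows a deletion, so the running time is polynomial. Property (a) follows from Lemmas~\ref{lem:valid} and~\ref{lem:twins}.

\smallskip
\emph{Size of $G^*$.} When step~4 is reached, we have $p=\Oh(k)$ and so $|Y|=\Oh(k)$. There are $\Oh(k)$ bundles, and therefore $\Oh(k)$ distinct attachment sets.

Let $C$ be a component of $G\setminus Y$. It sends fewer than $t$ edges to $X$ and has at most $4c$ neighbors in $Z$. Since $G\setminus X$ is $c$-pumpkin-free, $C$ sends fewer than $c$ edges to each of these neighbors, and all edge multiplicities inside $C$ are below $c$. By $(*)$ and Lemma~\ref{lem:anchored}, $C$ has $\Oh(1)$ vertices and edges. So all bridges have bounded size, and each attachment set carries $\Oh(1)$ classes of twins. Step~4 keeps $\Oh(1)$ bridges from each class, which leaves $\Oh(k)$ vertices and edges.

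\smallskip
\emph{Property (b).} Suppose that step~1 is entered with a graph $G$ for which $\tau:=\tau_c(G)\le k$. Say that the rest of the run \emph{succeeds} if it outputs a graph $G^*$ such that $\tau-\tau_c(G^*)$ equals the number of vertices it deletes in steps 2 and~3. We show by induction on $|V(G)|$ that this has probability at least $\theta^\tau$.

Step~1 preserves $\tau$ and does not give up. If step~4 is reached next, the run succeeds. Otherwise fix a minimum $c$-hitting set $S$ of the reduced graph. Deleting a set $U\subseteq S$ lowers $\tau_c$ by exactly $|U|$.

Suppose that step~2 makes the deletion. By Lemma~\ref{lem:bad}, the chosen set is bad for $S$ with probability at most $\eta$. If it is not bad, it avoids $S$ and has at most one neighbor in $X\setminus S$, to which it sends fewer than $c$ edges. The deleted vertex then lies in $S$ with probability at least $1-c/t\ge1-\eta$. So the run succeeds with probability at least $(1-\eta)^2\theta^{\tau-1}\ge\theta^\tau$.

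Suppose that step~3 makes the deletion. By Lemma~\ref{lem:bad}, with probability at least $1-\eta$ the chosen bundle has no bad bridge. Condition on such a bundle. If its center is in $S$, the run succeeds with probability at least $(1-\eta)\theta^{\tau-1}$. If not, then all its leaves are in $S$, and the run succeeds with probability at least $\eta\,\theta^{\tau-D}\ge\theta^{\tau-1}$. Again the total is at least $(1-\eta)^2\theta^{\tau-1}\ge\theta^\tau$.

Since $\theta^\tau\ge2^{-\eps k}$, this proves (b).
\end{proof}

\subsection{Algorithmic consequences}\label{sec:conseq}

A Boolean circuit with gates of fan-in two can be added to a CSP by introducing one variable and one ternary constraint per gate. The new variables are determined by the inputs, so the number of solutions does not change. Recall also that the sum of $\nu$ bits can be computed by a circuit with $\Oh(\nu)$ gates.

The next lemma cuts the graph into small components, an idea used for approximation in~\cite{GLLMW}.

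\begin{lemma}\label{lem:local}
Fix $\delta>0$. Given a graph $H$ with $\nu$ vertices and $\Oh(\nu)$ edges, one can find a $c$-hitting set of size at most $\tau_c(H)+\delta\nu$ in time $\Oh(2^{\delta\nu})$. For $c=1$ one can find a minimum one.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil4c/\delta\rceil$. Call a $c$-hitting set \emph{strong} if its deletion leaves components of at most $\ell$ vertices. Let $S$ be a minimum $c$-hitting set, and apply Lemma~\ref{lem:mark} to $H\setminus S$ and its connected sets of more than $\ell$ vertices. Then $p\le\nu/\ell$, so $S\cup Z$ is a strong set of size at most $\tau_c(H)+\delta\nu$. For $c=1$, the set $S$ is already strong. It thus suffices to find a smallest strong set.

A set is strong if and only if it meets every connected set of $\ell+1$ vertices and every $c$-pumpkin-model on at most $\ell$ vertices. These are constraints of bounded arity on $\nu$ Boolean variables. A circuit with $\Oh(\nu)$ gates prescribes the size of the set. By trying all sizes and then fixing the variables one at a time, we find a smallest strong set after $\Oh(\nu)$ calls to Theorem~\ref{thm:csp}. Each call has $\Oh(\nu)$ variables, so a small enough exponent in that theorem gives the stated time.
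\end{proof}

For $c=2$ the error can be avoided with the Cut\&Count technique of Cygan \emph{et al.}~\cite{CNP}.

\begin{lemma}\label{lem:fvs}
Fix $\delta>0$. Given a graph $H$ with $\nu$ vertices and $\Oh(\nu)$ edges, a randomized algorithm finds in time $\Oh(2^{\delta\nu})$ a $2$-hitting set that is minimum with probability at least $1/2$.
\end{lemma}

\begin{proof}
We may assume $\nu\ge1$, and we look for a largest set $W$ that induces a forest. Give each vertex an independent uniform weight from $\{1,\dots,2\nu\}$. By the Isolation Lemma~\cite{MVV}, with probability at least $1/2$ exactly one of the largest such sets has minimum weight.

For integers $i\ge j\ge0$ and $\omega\ge0$, let $z(i,j,\omega)$ count the pairs $(W,\varphi)$ in which $W$ has $i$ vertices and weight $\omega$, the graph $H[W]$ has $j$ edges, and $\varphi\colon W\to\{0,1\}$ is constant on each component of $H[W]$. A graph with $i$ vertices and $j$ edges has at least $i-j$ components, with equality exactly for forests. So $z(i,j,\omega)/2^{i-j}$ is an integer with the same parity as the number of induced forests with parameters $(i,j,\omega)$.

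Choose a triple for which this integer is odd and $i$ is largest. One exists, namely $(0,0,0)$ if no other. When isolation succeeds, $i$ is the size of a largest induced forest. To find a forest with the chosen parameters, decide for each vertex in turn whether it belongs to $W$, always keeping the corresponding restricted count odd.

It remains to compute these polynomially many counts. Use one variable per vertex, with values $0$, $1$, and \emph{deleted}, and forbid adjacent vertices from taking the values $0$ and $1$. Circuits with $\Oh(\nu)$ gates check $i$ and $j$. To check $\omega$, write each weight with two digits in base $\lceil\sqrt{2\nu+1}\rceil$. For each digit position and each digit value, count the vertices of $W$ that have this value in this position. This takes $\Oh(\nu)$ gates in total. The weight of $W$ is a fixed linear combination of these $\Oh(\sqrt\nu)$ counts, and computing it takes $\Oh(\sqrt\nu\log^2\nu)$ more gates. The resulting CSP has $\Oh(\nu)$ variables, and Theorem~\ref{thm:csp} applies.
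\end{proof}

\begin{theorem}\label{thm:subexp}
Fix $c\ge1$ and $\eps>0$. There is a randomized algorithm that, given $G$ and $k\ge1$, runs in time $2^{\eps k}(n+m)^{\Oh(1)}$ and outputs a $c$-hitting set $S$ of $G$. If $\tau_c(G)\le k$, then with probability at least $1/2$,
\begin{itemize}
\item[(a)] $|S|\le\tau_c(G)+\eps k$; and
\item[(b)] $|S|=\tau_c(G)$ if $c\le2$.
\end{itemize}
\end{theorem}

\begin{proof}
Run Theorem~\ref{thm:sparse}, with $\eps/2$ in place of $\eps$, independently $\lceil2^{1+\eps k/2}\rceil$ times. There is a constant $K$ such that each output $G^*$ has at most $Kk$ vertices and at most $Kk$ edges. Pad $G^*$ with isolated vertices so that it has exactly $Kk$ vertices. Apply Lemma~\ref{lem:local}, or Lemma~\ref{lem:fvs} if $c=2$, with $\delta:=\eps/(2K)$, and lift the result to $G$. Return the smallest set found, or $V(G)$ if every run gave up.

Each run takes time $2^{\eps k/2}(n+m)^{\Oh(1)}$. If $\tau_c(G)\le k$, each run produces a set as required with probability at least $2^{-1-\eps k/2}$. So all runs fail with probability at most $1/e$.
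\end{proof}

\section{Concluding remarks}

We have shown that $p$-$c$-\textsc{Hit} can be solved in linear time with a base polynomial in $c$, and that it can be solved in subexponential time up to an additive error of $\eps k$. We made no attempt to optimize the constant $1000$.

The statement one would most like to have is an exact algorithm with running time $2^{\eps k}n^{\Oh(1)}$ for all fixed $c$ and $\eps>0$. We have proved it only for $c\le2$. By Theorem~\ref{thm:sparse}, it would be enough to handle graphs with $\Oh(k)$ vertices and edges. The difficulty lies in the long cycles of $G\setminus S$. Lemma~\ref{lem:local} pays to destroy them, and for $c=2$ there are none. For $c\ge3$ an optimal solution may have to keep some, and we do not know how to certify with $\Oh(k)$ variables that they do not combine into a pumpkin. An exact algorithm whose base does not depend on $c$ would already be of interest.

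It is also natural to ask whether Theorem~\ref{thm:sparse} can be derandomized, and whether a base polynomial in $|V(H)|$ can be achieved for hitting the minors of an arbitrary planar graph $H$.

\end{document}
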